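\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{The number of homeomorphism classes of small covers over cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $n$, the number of homeomorphism classes of small covers over an $n$-cube, that is, the number of real Bott manifolds of dimension $n$. It is given by an explicit recurrence which can be evaluated in $2^{o(n)}$ arithmetic operations, and it is asymptotic to $C\,2^{\binom n2}(2\rho)^{-n}$, where $\rho=1.488\ldots$ and $C\approx 6.66$. We also count the weakly equivariant homeomorphism classes of small covers over an arbitrary product of simplices, and we find their asymptotic number for cubes.
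\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{small cover} over an $n$-dimensional simple convex polytope $P$ is a closed $n$-manifold carrying a locally standard action of $\ZZ^n$ with quotient $P$. Write $\cF(P)$ for the set of facets. Davis and Januszkiewicz \cite{DJ} showed that every small cover is built from a \emph{characteristic function}, a map $\lambda:\cF(P)\to\ZZ^n$ which sends the $n$ facets at each vertex to a basis. Let $cf(P)$ be the set of these maps. The orbits of $GL(n,\ZZ)$ on $cf(P)$ are the \emph{D-J classes}.

Two small covers are \emph{weakly equivariantly homeomorphic} if some homeomorphism between them is equivariant up to an automorphism of $\ZZ^n$. This relation is governed by the group $\Aut(P)$ of combinatorial automorphisms of $P$.

\begin{theorem}[\cite{LM}]\label{thm:LM}
The weakly equivariant homeomorphism classes of small covers over $P$ correspond bijectively to the double cosets $GL(n,\ZZ)\backslash cf(P)/\Aut(P)$.
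\end{theorem}

Let $H_n$ and $T_n$ be the numbers of homeomorphism classes and of weakly equivariant homeomorphism classes of small covers over the cube $I^n$. Choi \cite{Ch} proved that the D-J classes over $I^n$ are counted by the number $R_n$ of acyclic digraphs with $n$ labeled nodes. He also bounded $H_n$ and $T_n$ from above by the number of unlabeled acyclic digraphs. Kamishima and Masuda \cite{KM} showed that the cohomology ring determines the homeomorphism type, and noted that $H_n$ was unknown in general. Nazra \cite{Na} found $H_5$. Choi, Masuda and Oum \cite{CMO} classified these manifolds by three operations on acyclic digraphs, computed $H_n$ for $n\le 8$ by machine, and gave the lower bound $H_n\ge 2^{(n-2)(n-3)/2}$. The two bounds differ by an exponential factor. G\"u\c{c}l\"ukan \.Ilhan and G\"urb\"uzer \cite{GG} described the weakly equivariant classes over a product of simplices by weighted digraphs, and counted them for two and three factors. We know of no earlier formula, exact or asymptotic, for $H_n$ or $T_n$.

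The paper has four further sections. Section~\ref{sec:systems} replaces the cohomology ring by a structure in linear algebra. Section~\ref{sec:homeo} contains the main result, an exact recurrence for $H_n$ with explicit coefficients (Theorem~\ref{thm:main} and Lemma~\ref{lem:local}). Section~\ref{sec:weak} counts the weakly equivariant classes over every product of simplices (Theorem~\ref{thm:weak}). In Section~\ref{sec:asym} we prove that, for every $\theta>1/2$,
$$
H_n=C\,\frac{2^{\binom n2}}{(2\rho)^n}\bigl(1+O(\theta^n)\bigr),\qquad
T_n=C'\,\frac{2^{\binom n2}}{(2\rho)^n}\bigl(1+O(\theta^n)\bigr),
$$
where $\rho=1.48807\ldots$ is the constant in the asymptotics of $R_n$, and $C\approx6.66$ and $C'\approx16.88$ are explicit (Theorem~\ref{thm:asym}). Thus neither of the known bounds has the right exponential order.

\section{Small covers over cubes and Bott systems}\label{sec:systems}
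\subsection{Bott systems}
We regard $\ZZ$ as a field and start from the following classification.

\begin{theorem}[\cite{KM}, see also \cite{CMO}]\label{thm:KM}
Up to homeomorphism, the small covers over $I^n$ are the real Bott manifolds of dimension $n$. Their $\ZZ$-cohomology rings are precisely the rings
\begin{equation}\label{eq:ring}
\ZZ[x_1,\dots,x_n]/(x_j^2+\alpha_jx_j : 1\le j\le n),\qquad \alpha_j\in\langle x_1,\dots,x_{j-1}\rangle,
\end{equation}
with $\deg x_j=1$. Two real Bott manifolds are homeomorphic, or diffeomorphic, if and only if these graded rings are isomorphic.
\end{theorem}

A \emph{Bott system} $B$ of dimension $n$ is a vector space $V$ over $\ZZ$ with a family of subspaces $(E_\alpha)_{\alpha\in V}$ such that
$$
E_\alpha=\langle\alpha\rangle+\langle x_j:\alpha_j=\alpha\rangle
$$
for some basis $x_1,\dots,x_n$ and some vectors $\alpha_j\in\langle x_1,\dots,x_{j-1}\rangle$. An isomorphism is a linear isomorphism $g$ with $gE_\alpha=E_{g\alpha}$ for all $\alpha$. We call $\dim E_\alpha/\langle\alpha\rangle$ the \emph{multiplicity} of $\alpha$, and we call $\alpha$ an \emph{eigenvalue} if its multiplicity is positive. These eigenspaces come from \cite{CMO}, where the next lemma is implicit.

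\begin{lemma}\label{lem:systems}
$H_n$ is the number of isomorphism classes of Bott systems of dimension $n$.
\end{lemma}
\begin{proof}
Let $V$ be the degree one part of \eqref{eq:ring}. We show by induction on $n$ that $E_\alpha=\{x\in V:x^2=\alpha x\}$. The right side is a subspace containing $E_\alpha$. Take $x$ in it and put $y=x+\alpha$. Write $x=x'+ax_n$ and $y=y'+bx_n$ with $x',y'\in\langle x_1,\dots,x_{n-1}\rangle$. The ring is free on $1,x_n$ over the corresponding ring in $n-1$ variables, so $xy=0$ gives
$$x'y'=0,\qquad ay'+bx'+ab\alpha_n=0.$$
If $a=b=0$, induction applies. If $a\ne b$, then $x=0$ or $x=\alpha$. If $a=b=1$, then $\alpha=\alpha_n$ and, by induction, $x'\in E_\alpha$. In all cases $x\in E_\alpha$.

So the ring determines the system. Conversely, the ring is the symmetric algebra of $V$ modulo the elements $x^2+\alpha x$ with $x\in E_\alpha$. Now apply Theorem~\ref{thm:KM}.
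\end{proof}

\subsection{Extensions and weights}
Let $m$ be a finite multiset of vectors of $V$, none of which is an eigenvalue. The \emph{extension} $B[m]$ is the Bott system on $V\oplus\bigoplus_\alpha\ZZ^{m(\alpha)}$ obtained by enlarging $E_\alpha=\langle\alpha\rangle$ to $\langle\alpha\rangle\oplus\ZZ^{m(\alpha)}$ for each $\alpha$ in $m$.

Every system is built by extensions. For $S\subset V$ put $V(S)=\langle x_j:\alpha_j\in S\rangle$. If $S\subset V(S)$, then $V(S)=\sum_{\alpha\in S}E_\alpha$ is a Bott system whose eigenvalues are those of $B$ lying in $S$. If $S\subset S'\subset V(S)$, then $V(S')$ is an extension of $V(S)$. Moreover, if $V(S)\ne V$, then $V(S)$ contains an eigenvalue outside $S$, namely the first $\alpha_j$ not in $S$.

A \emph{marked chain} is a sequence $B_0\subset\dots\subset B_s$ of successive extensions together with an automorphism $g$ of $B_s$ preserving every term. The \emph{weight} of its isomorphism class is $1/|\Gamma|$, where $\Gamma$ is the group of automorphisms of the chain which commute with $g$. The case $s=0$ gives a weight to each pair $(B,g)$. For fixed $B$ these weights add up to $1$, by the class equation of $\Aut B$. Hence
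\begin{equation}\label{eq:burnside}
H_n=\text{the total weight of the pairs $(B,g)$ of dimension $n$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Fix a marked chain of weight $w$ ending in $(B,g)$. Let $\psi$ be a function on the isomorphism classes of marked chains obtained by appending one extension. Then the weighted sum of $\psi$ over these classes is
$$w\sum_{m\,:\,gm=m}\mathbb{E}\,\psi(B[m],g'),$$
where $g'$ is a uniformly random automorphism of $B[m]$ extending $g$.
\end{lemma}
\begin{proof}
An extension of $\gamma\in\Aut B$ to an isomorphism $B[m]\to B[\gamma m]$ is an arbitrary family of linear isomorphisms $E_\alpha\to E_{\gamma\alpha}$ sending $\alpha$ to $\gamma\alpha$, one for each distinct $\alpha$ in $m$. So the number of extensions is
$$
e(m)=|GL(m(0),\ZZ)|\prod_{\alpha\ne0}2^{m(\alpha)}|GL(m(\alpha),\ZZ)|.
$$
Thus there are $e(m)/w$ isomorphisms from a given pair $(m,g')$ to pairs of the same kind. If its class has weight $w'$, the class therefore contains $w'e(m)/w$ pairs. In other words each pair contributes $w/e(m)$.
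\end{proof}

\section{Counting homeomorphism classes}\label{sec:homeo}
\subsection{The recurrence}
Robinson \cite{Ro77} counted unlabeled acyclic digraphs by recording the cycle types of their automorphisms. Our automorphisms are linear maps, so we record their conjugacy classes, as in the cycle index of Kung \cite{Ku} and Stong \cite{Sto}.

A \emph{module} will mean a finite $\ZZ[t]$-module on which $t$ is invertible. A pair $(B,g)$ gives a module, with $t$ acting on $V$ as $g$. All polynomials below have constant term $1$, and $M[a]$ denotes the kernel of the polynomial $a$ on $M$.

Let $\cY$ be the ring of rational power series in variables $y_{p^k}$ of degree $k\deg p$, where $p$ is irreducible and $k\ge1$. To $M\cong\bigoplus_i\ZZ[t]/(p_i^{k_i})$ we assign the monomial $[M]=\prod_iy_{p_i^{k_i}}$. Put $y_f=[\ZZ[t]/(f)]$ and $\xi_s=y_{(t+1)^s}$, so that $\xi_0=1$. Let $Y\mapsto Y^{(d)}$ be the substitution $y_f\mapsto y_{f(t^d)}$. For $s\geq0$ define
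$$
G_s=\sum_W\frac{2^{-j_s(W)}}{|\Aut W|}\,[W],
$$
where $W$ runs over the isomorphism classes of modules and $j_s(W)$ is the number of summands $\ZZ[t]/((t+1)^k)$ of $W$ with $k>s$. The orders $|\Aut W|$ are given by the product formula in \cite[II (1.6)]{Ma}. Set
$$
L_0=\log G_0,\qquad L_s=\frac{\log G_s-\log G_{s-1}}{\xi_s}\quad(s\ge1).
$$
The division is possible because $G_s$ and $G_{s-1}$ agree when $\xi_s=0$.

Next take commuting symbols $\tau_{a,f}$ of degree $\deg f$, indexed by pairs of polynomials. For a module $M$ put
\begin{equation}\label{eq:star}
\tau_{a_1,f_1}\cdots\tau_{a_k,f_k}\star M=\sum_{\alpha_1\in M[a_1]}\cdots\sum_{\alpha_k\in M[a_k]}\bigl[\langle M,x_1,\dots,x_k\mid f_ix_i=\alpha_i\rangle\bigr].
\end{equation}
The brackets $\langle\ \rangle$ denote the module obtained from $M$ by adjoining the indicated generators and relations. Extend $\star M$ to power series in the symbols, linearly over $\cY$. With $\mu$ the M\"obius function, let
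$$
\Theta=\exp\Bigl(-\sum_{d\ge1}\ \sum_{e\mid d}\ \sum_{s\ge0}\frac{\mu(d/e)}{d}\,L_s^{(d)}\,\tau_{t^e+1,\,(t^d+1)^s}\Bigr).
$$
Each term in the exponent has degree at least $d\max(s,1)$. So $\Theta$ is well defined, and $\Theta\star M$ equals $[M]$ plus terms of higher degree.

\begin{theorem}\label{thm:main}
Let $\vartheta(M,N)$ be the coefficient of $[N]$ in $\Theta\star M$. Define rational numbers $z(N)$, indexed by the isomorphism classes of modules, by $z(0)=1$ and
$$
z(N)=-\sum_{\dim M<\dim N}\vartheta(M,N)\,z(M)\qquad(N\ne0).
$$
Then the number of homeomorphism classes of small covers over $I^n$ is
$$
H_n=\sum_{\dim N=n}z(N).
$$
\end{theorem}

For the proof, let $\cA(M)$ be the ring of formal rational combinations of embeddings $M\to N$, taken up to isomorphism under $M$. It is graded by $\dim N/M$, and its product is the amalgamated sum over $M$. It is a $\cY$-algebra through $[W]\mapsto M\oplus W$. Let $\pi:\cA(M)\to\cY$ be the $\cY$-linear map $N\mapsto[N]$.

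For $\alpha\in M$ let $X_f(\alpha)\in\cA(M)$ be the class of $\langle M,x\mid fx=\alpha\rangle$. Replacing $x$ by $tx$ shows that $X_f(t\alpha)=X_f(\alpha)$. For an orbit $O$ of $t$ on $M$, of length $d$ and containing $\alpha$, put
$$
\Phi_O=\exp\Bigl(\sum_{s\ge0}L_s^{(d)}X_{(t^d+1)^s}(\alpha)\Bigr).
$$

\begin{lemma}\label{lem:orbit}
Let $M$ be the module of a pair $(B,g)$, and let $S\subset M$ be a $g$-invariant set containing no eigenvalue. Then, in $\cA(M)$,
$$
\sum_m\mathbb{E}\,(B[m],g')=\prod_{O\subset S}\Phi_O,
$$
where $m$ runs over the $g$-invariant multisets supported in $S$ and $g'$ is as in Lemma~\ref{lem:lift}.
\end{lemma}
\begin{proof}
The choices over different orbits are independent, and the resulting module is the amalgamated sum of their contributions. So we may assume that $S$ is one orbit $O$, of length $d$, containing $\alpha$.

Fix $k=m(\alpha)$. The restriction $h$ of $(g')^d$ to $E_\alpha$ is uniform among the linear automorphisms fixing $\alpha$. It makes $E_\alpha/\langle\alpha\rangle$ a module, which is isomorphic to a given $k$-dimensional module $W$ with probability $1/|\Aut W|$. Condition on the induced map $\bar h$ of this quotient. Decompose the quotient into cyclic summands with prime power annihilators $f_i$, and lift their generators to $x_i\in E_\alpha$. Then $f_i(h)x_i=\varepsilon_i\alpha$ with $\varepsilon_i\in\ZZ$. Comparing dimensions shows that $(B[m],g')$ is $\prod_iX_{f_i(t^d)}(\varepsilon_i\alpha)$.

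If $f_i$ is prime to $t+1$, then $f_i(1)=1$, and we can make $\varepsilon_i=0$ by adding $\alpha$ to $x_i$ if necessary. Given $\bar h$, the map $h$ varies by $v\mapsto u(\bar v)\alpha$, with $u$ a uniform linear form on the quotient. If $f_i=(t+1)^{s}$, this changes $\varepsilon_i$ by $u((\bar h+1)^{s-1}\bar x_i)$. The vectors $(\bar h+1)^{s-1}\bar x_i$ belonging to different summands are linearly independent. So the remaining $\varepsilon_i$ are independent and uniform. (If $\alpha=0$, their values do not matter.)

Consider now the ring of sums $\sum_{s\ge0}Y_sX_s$, with $Y_s\in\cY$, $X_0=1$, $\deg X_s=s$ and $X_sX_{s'}=\xi_{s'}X_s$ for $s\ge s'$. It maps to $\cA(M)$ by $Y\mapsto Y^{(d)}$ and $X_s\mapsto X_{(t^d+1)^s}(\alpha)$. Indeed, if $(t^d+1)^sx=\alpha=(t^d+1)^{s'}x'$, then the generator $x'+(t^d+1)^{s-s'}x$ splits off. We have shown that the sum in the lemma is the image of the element $\Phi$ obtained from $\sum_W[W]/|\Aut W|$ by replacing every $\xi_s$ with $(\xi_s+X_s)/2$.

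For $r\ge0$ there is a $\cY$-algebra homomorphism $\sigma_r$ from this ring to $\cY$ which sends $X_s$ to $\xi_s$ for $s\le r$ and to $0$ for $s>r$. With $\sigma_{-1}=0$, the map $\sigma_s-\sigma_{s-1}$ sends $\sum_rY_rX_r$ to $Y_s\xi_s$. Since $\sigma_r(\Phi)=G_r$, we obtain $\log\Phi=\sum_sL_sX_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z(M)$ now denote the total weight of the pairs $(B,g)$ whose module is isomorphic to $M$. By \eqref{eq:burnside} it is enough to show that these numbers satisfy the recurrence.

Every Bott system has the canonical filtration $U_0=0$, $U_{k+1}=V(U_k)$. Put $U_{-1}=\emptyset$. If $U_k=V$, then all eigenvalues lie in $U_{k-1}$. The systems with $U_{k+1}=V$ are exactly the extensions of the systems with $U_k=V$ by multisets supported in $U_k\setminus U_{k-1}$. Writing $w(B,g)$ for the weight, let
$$
\Sigma_k=\sum_{(B,g)\,:\,U_k=V}w(B,g)\ \pi\Bigl(\prod_{O\subset U_{k-1}}\Phi_O^{-1}\Bigr).
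$$
Then $\Sigma_0=1$. Amalgamation with an embedding $M\to N$ is a ring homomorphism $\cA(M)\to\cA(N)$ which sends $\Phi_O$ to $\Phi_O$. Hence Lemmas~\ref{lem:lift} and~\ref{lem:orbit} give
$$
\Sigma_{k+1}=\sum_{(B,g)\,:\,U_k=V}w(B,g)\ \pi\Bigl(\prod_{O\subset U_k\setminus U_{k-1}}\Phi_O\prod_{O\subset U_k}\Phi_O^{-1}\Bigr)=\Sigma_k.
$$
If $\dim V<k$, then $U_{k-1}=V$. Letting $k\to\infty$, we get
\begin{equation}\label{eq:key}
\sum_Mz(M)\ \pi\Bigl(\prod_{O\subset M}\Phi_O^{-1}\Bigr)=1.
\end{equation}
Finally, the period of $\alpha$ divides $e$ if and only if $\alpha\in M[t^e+1]$. By M\"obius inversion,
$$
\sum_{O\subset M}\log\Phi_O=\sum_{d\ge1}\sum_{e\mid d}\sum_{s\ge0}\frac{\mu(d/e)}{d}L_s^{(d)}\sum_{\alpha\in M[t^e+1]}X_{(t^d+1)^s}(\alpha).
$$
Thus $\pi(\prod_O\Phi_O^{-1})=\Theta\star M$, and \eqref{eq:key} is the recurrence.
\end{proof}

Identity \eqref{eq:key} is an equivariant relative of the identities for labeled acyclic automata in \cite{Li06}.

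\begin{example}
Write $\zeta=y_{t^2+t+1}$. The series $\sum_Mz(M)[M]$ begins
\begin{multline*}
1+\xi_1+\Bigl(\tfrac23\xi_1^2+\xi_2+\tfrac13\zeta\Bigr)\\
+\Bigl(\tfrac{67}{84}\xi_1^3+\tfrac74\xi_1\xi_2+\tfrac12\xi_3+\tfrac23\xi_1\zeta+\tfrac17y_{t^3+t+1}+\tfrac17y_{t^3+t^2+1}\Bigr)+\cdots,
\end{multline*}
so $H_1=1$, $H_2=2$ and $H_3=4$. The substitution $[M]\mapsto x^{\dim M}$ turns \eqref{eq:key} into
$$
\sum_Mz(M)\,x^{\dim M}\prod_{O\subset M\setminus\{0\}}(1-x^{|O|})=\frac1{1-x}.
$$
The coefficient of $x^4$ gives $H_4=12$. One more step of the recurrence gives $\sum_{\dim M=4}z(M)\,|M[t+1]|=83$, and the coefficient of $x^5$ then gives $H_5=1-18+(83-12)=54$. These hand computations agree with \cite{Na,CMO}. We have not run the recurrence on a machine.
\end{example}

\begin{remark}
By Ishida's criterion (see \cite[Lemma 2.2]{CMO}), a real Bott manifold admits a symplectic form exactly when all multiplicities are even. If the sums $G_s$ are restricted to even-dimensional $W$, the same proof therefore counts the symplectic real Bott manifolds.
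\end{remark}

\subsection{The coefficients}
It remains to evaluate \eqref{eq:star} without listing the vectors $\alpha_i$. That sum is $\prod_i|M[a_i]|$ times the expectation of $[N]$, where
$$N=\langle M,x_1,\dots,x_k\mid f_ix_i=\alpha_i\rangle$$
and the $\alpha_i\in M[a_i]$ are independent and uniform. The primary parts of $N$ are independent, so we may treat one irreducible polynomial $p$ at a time. We do so layer by layer, as in the computation of Hall polynomials \cite[II.4]{Ma}.

Put $q=2^{\deg p}$. In the next lemma and its proof, dimensions are taken over the field $\ZZ[t]/(p)$. For any module $Q$, the numbers $d_j(Q)=\dim p^{j-1}Q/p^jQ$, $j\ge1$, determine its $p$-primary part. Let $b_i$ and $c_i$ be the exponents of $p$ in $a_i$ and $f_i$, and put
$$\omega_{k,j}=\#\{i:b_i=k,\ c_i\ge j\}.$$
Choose $K\ge\max_ib_i$ with $d_{K+1}(M)=0$.

\begin{lemma}\label{lem:local}
Start with the zero sequences $(\nu_j)_{j\ge1}$ and $(r_j)_{j\ge0}$. For $k=K,K-1,\dots,1$ perform the following step. Put $h_j=\nu_j+\omega_{k,j}$ and $u_j=r_{j-1}$ for $j\ge1$. Choose a new, eventually zero, sequence $d_k(M)=r_0\ge r_1\ge\cdots$ with probability
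\begin{equation}\label{eq:prob}
q^{-r_0(h_1-u_1)}\prod_{i=u_1}^{r_1-1}(q^{r_0}-q^i)\ \prod_{j\ge1}\gamma_j,
\end{equation}
where $\kappa_j=h_j-h_{j+1}-r_j+r_{j+1}$ and
$$
\gamma_j=\sum_{i=0}^{\min(\kappa_j,\,u_j-u_{j+1})}(-1)^iq^{\binom i2+iu_{j+1}+(\kappa_j-i)r_{j+1}}\binom{u_j-u_{j+1}}{i}_{\!q}\binom{h_j-h_{j+1}-i}{\kappa_j-i}_{\!q}.
$$
Then set $\nu_j=h_j+r_{j-1}-r_j$. After the last step, $(\nu_j+\omega_{0,j})_{j\ge1}$ has the same distribution as $(d_j(N))_{j\ge1}$.
\end{lemma}
\begin{proof}
Localize at $p$. Then $\alpha_i$ is uniform in $M[p^{b_i}]$. After multiplying the $x_i$ by units, the relations read $p^{c_i}x_i=\alpha_i$, and we may drop the indices with $c_i=0$. Put
$$
N_k=\bigl\langle M/M[p^k],\ x_i\ (b_i>k)\bigm| p^{c_i}x_i=\alpha_i\bigr\rangle,\qquad
W_k=\bigoplus_{b_i=k}\ZZ[t]/(p^{c_i}).
$$
Then $N_K=0$ and $N=N_0\oplus W_0$. The submodule $S_k=M[p^k]/M[p^{k-1}]$ of $N_{k-1}$ has dimension $d_k(M)$, and $N_{k-1}/S_k$ equals $Q=N_k\oplus W_k$. We claim that the state before step $k$ is
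$$\nu_j=d_j(N_k),\qquad r_j=\dim(S_{k+1}\cap p^jN_k).$$

Condition on the $\alpha_i$ modulo $M[p^k]$, and put $Q_j=Q[p]\cap p^{j-1}Q$ and $U=S_{k+1}$. Then $\dim Q_j=h_j$ and $\dim(U\cap Q_j)=u_j$. Define $\delta:Q_1\to S_k$ by $\delta(y)=p\tilde y$, where $\tilde y\in N_{k-1}$ lifts $y$. We have $\delta(Q_j)=S_k\cap p^jN_{k-1}$, so the new value of $r_j$ is the rank of $\delta$ on $Q_j$. An element $y\in Q[p^j]$ lifts to $N_{k-1}[p^j]$ if and only if $\delta(p^{j-1}y)=0$. Hence
$$\dim N_{k-1}[p^j]=r_0+\dim Q[p^j]-r_j,$$
and taking differences gives the new value of $\nu_j$.

On $U$ the map $\delta$ is multiplication by $p$, which is injective. Every $y\in Q_1$ has the form $\bar v+\sum_i\beta_ip^{c_i-1}x_i$ with $v\in M$, and $y\in U$ exactly when all $\beta_i$ vanish modulo $p$. We have $\delta(y)=pv+\sum_i\beta_i\alpha_i$. The $\alpha_i$ with $b_i\ge k$ vary independently and uniformly over cosets of $S_k$. Therefore $\delta$ is uniform among the $q^{r_0(h_1-u_1)}$ linear maps which extend the given injection of $U$.

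We count those with prescribed ranks $r_j$. The kernel $D$ must satisfy $D\cap U=0$ and $\dim(D\cap Q_j)=h_j-r_j$. Given $D$, there are $\prod_{i=u_1}^{r_1-1}(q^{r_0}-q^i)$ maps. Choose $D_j=D\cap Q_j$ for decreasing $j$. Given $D_{j+1}$, we need a $\kappa_j$-dimensional subspace of $Q_j/D_{j+1}$ which meets trivially both $A=Q_{j+1}/D_{j+1}$ and the image $A'$ of $U\cap Q_j$. The spaces $A$, $A'$ and $A\cap A'$ have dimensions $r_{j+1}$, $u_j$ and $u_{j+1}$.

The number of $i$-dimensional subspaces of $A'$ meeting $A$ trivially is $q^{iu_{j+1}}\binom{u_j-u_{j+1}}{i}_q$. Each lies in $q^{(\kappa_j-i)r_{j+1}}\binom{h_j-h_{j+1}-i}{\kappa_j-i}_q$ subspaces of dimension $\kappa_j$ meeting $A$ trivially. The M\"obius function of the lattice of subspaces is $(-1)^iq^{\binom i2}$, so there are $\gamma_j$ choices for $D_j$. This proves \eqref{eq:prob}.
\end{proof}

\begin{corollary}
$H_n$ can be computed with $2^{o(n)}$ arithmetic operations.
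\end{corollary}
\begin{proof}
Discard all terms of degree greater than $n$. Call $p$ \emph{relevant} if it divides $t^d+1$ for some $d\le n$, and substitute $x^{k\deg p}$ for $y_{p^k}$ when $p$ is irrelevant. The recurrence survives this substitution: the irrelevant primary parts of $M$ factor out of $\Theta\star M$, and if $p$ is irrelevant, then so is every factor of $p(t^d)$. Each $G_s$ becomes a product over the relevant $p$ times a series in $x$. The latter is determined by $\sum_Wx^{\dim W}/|\Aut W|=1/(1-x)$.

Let $\pi_j$ be the number of relevant $p$ of degree $j$. Their roots have orders which are at most $n$ and divide $2^j-1$. So $\pi_j\le 2^j$, and $\pi_j$ is at most $n$ times the number of divisors of $2^j-1$. For fixed $0<\varepsilon<1$ the divisor bound gives $\sum_j\pi_j2^{-\varepsilon j}=O(n^{1-\varepsilon/2})$. The number of remaining monomials is therefore at most
$$
2^{\varepsilon n}(1-2^{-\varepsilon})^{-1}\prod_{j,k\ge1}(1-2^{-\varepsilon jk})^{-\pi_j}=2^{\varepsilon n+o(n)}.
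$$
A symbol $\tau_{a,1}$ acts as the scalar $|M[a]|$. At most $j^2$ symbols of degree $j\geq1$ occur in $\Theta$, so they form $2^{o(n)}$ monomials. Finally, a state in Lemma~\ref{lem:local} is a pair of partitions of size at most $n$, and there are $2^{O(\sqrt n)}$ such pairs.
\end{proof}

\section{Counting weakly equivariant homeomorphism classes}\label{sec:weak}
Let $P=\prod_{i=1}^l\Delta^{n_i}$, and let $\cF_i$ be the set of $n_i+1$ facets coming from the $i$-th factor. The group $\Aut(P)$ consists of the permutations of $\cF(P)$ which permute the sets $\cF_i$. For $g\in\Aut(P)$, let $\mathcal C(g)$ be the set of cycles of the induced permutation of $\{1,\dots,l\}$.

Let $c\in\mathcal C(g)$ have length $d$, and take $i\in c$. Let $\ell_1,\dots,\ell_h$ be the cycle lengths of $g^d$ on $\cF_i$, ordered so that the exponent of $2$ in $\ell_1$ is smallest. Put
$$
\Omega_c=\tau_{(t^{d\ell_1}+1)/(t^d+1),\ t^d+1}\ \prod_{k=2}^h\tau_{t^{d\ell_k}+1,\,1}.
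$$
Extend $\star$ linearly in its second argument, identifying $M$ with $[M]$. For $J\subset\mathcal C(g)$ define polynomials $Z_{g,J}\in\cY$ by $Z_{g,\emptyset}=1$ and
\begin{equation}\label{eq:weakrec}
Z_{g,J}=\sum_{\emptyset\ne J'\subset J}(-1)^{|J'|+1}\Bigl(\prod_{c\in J'}\Omega_c\Bigr)\star Z_{g,J\setminus J'}.
\end{equation}
The right side is evaluated by Lemma~\ref{lem:local}.

\begin{theorem}\label{thm:weak}
The number of D-J classes over $P$ fixed by $g$ is the sum $Z_g$ of the coefficients of $Z_{g,\mathcal C(g)}$. The number of weakly equivariant homeomorphism classes of small covers over $P$ is
$$\frac1{|\Aut(P)|}\sum_{g\in\Aut(P)}Z_g.$$
\end{theorem}
\begin{proof}
The second statement follows from the first by Theorem~\ref{thm:LM} and Burnside's formula.

A D-J class is determined by the row space of the matrix $(\lambda(F))_F$. Let $V$ be the quotient of $\ZZ^{\cF(P)}$ by that row space, and let $v_F\in V$ be the image of $F$. The condition on $\lambda$ says that $v_{F_1},\dots,v_{F_l}$ is a basis of $V$ for every choice of $F_i\in\cF_i$. Call such a family $(v_F)$ a \emph{configuration}. The D-J classes are the isomorphism classes of configurations. A class is fixed by $g$ exactly when $tv_F=v_{gF}$ defines a module structure on $V$. We show that $Z_{g,J}$ is the sum of $[V]$ over the fixed configurations on the factors belonging to $J$.

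Call an index $j$ \emph{terminal} if there is a linear form $\chi_j$ which equals $1$ on $v_F$ for $F\in\cF_j$ and vanishes on all other $v_F$. A terminal index exists, by the acyclicity found in \cite{Ch}. To see this, fix $x_i=v_{F_i}$ with $F_i\in\cF_i$, and note that every $v_F$ with $F\in\cF_i$ involves $x_i$. For $j\ne i$ draw an arc $j\to i$ if one of these vectors involves $x_j$. A shortest directed cycle has no chords, so the facets witnessing its arcs, together with the other $F_i$, would give determinant $1+1=0$. Hence some $j$ has no outgoing arc, and the coefficient of $x_j$ is the required form.

For a fixed configuration the terminal indices form a nonempty union of cycles. By inclusion and exclusion it suffices to prove the following: the sum of $[V]$ over the fixed configurations in which all cycles of $J'$ are terminal is $(\prod_{c\in J'}\Omega_c)\star Z_{g,J\setminus J'}$.

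For a cycle $c$, let $E_c$ be the permutation module on $\bigcup_{i\in c}\cF_i$. Let $D_c\subset E_c$ be spanned by the differences of two facets from the same $\cF_i$. In a configuration as above, the common kernel $M$ of the forms $\chi_j$ belonging to $J'$ carries a fixed configuration on the remaining factors, and each $D_c$ maps into $M$. Conversely, given $M$ and arbitrary module maps $D_c\to M$, the pushout along the inclusions $D_c\subset E_c$ is a configuration of the required kind. These constructions are mutually inverse.

It remains to sum the pushouts in $\cA(M)$ over the maps $D_c\to M$ for one cycle $c$. We have $E_c=\bigoplus_k\ZZ[t]e_k$, where $e_k\in\cF_i$ has annihilator $t^{d\ell_k}+1$. The submodule $D_c$ is the kernel of the map to $\ZZ[t]/(t^d+1)$ which sends each $e_k$ to $1$. Localize at an irreducible $p$.

If $p\nmid t^d+1$, then $D_c=E_c$. There are $\prod_k|M[t^{d\ell_k}+1]|$ maps, and each pushout is $M$. If $p\mid t^d+1$, the exponent of $p$ in $t^{d\ell}+1$ is the largest power of $2$ dividing $d\ell$. By the choice of $\ell_1$, the elements $e_1$ and $e_k+e_1$ $(k\ge2)$ then give a new cyclic decomposition of $E_c$ with the same annihilators. The module $D_c$ is the direct sum of the cyclic modules generated by $(t^d+1)e_1$ and by the $e_k+e_1$. The pushout is $X_{t^d+1}(\alpha)$, where $\alpha$ is the image of $(t^d+1)e_1$. In both cases the sum is the localization of the one prescribed by $\Omega_c$.
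\end{proof}

\begin{example}
For a cube, $\Omega_c$ is $\tau_{1,t^d+1}\tau_{t^d+1,1}$ or $\tau_{t^d+1,t^d+1}$, according as $g^d$ fixes or exchanges the two facets. For $g=1$, \eqref{eq:weakrec} becomes $R_n=\sum_{k\ge1}(-1)^{k+1}\binom nk2^{k(n-k)}R_{n-k}$, which is the count in \cite{Ch}. For $\Delta^{n_1}\times\Delta^{n_2}$ with $n_1\ne n_2$, the theorem gives $1+\lfloor\frac{n_1+1}2\rfloor+\lfloor\frac{n_2+1}2\rfloor$, as in \cite{GG}.
\end{example}

We do not count the non-equivariant homeomorphism classes over a general product of simplices, for which we have no substitute for Theorem~\ref{thm:KM}.

\section{Asymptotics of the numbers of homeomorphism classes}\label{sec:asym}
Put
$$
\Psi(w)=\sum_{k\ge0}\frac{(-w)^k}{k!\,2^{\binom k2}},\qquad \varphi(x)=\sum_{k\ge0}\frac{x^k}{|GL(k,\ZZ)|}.
$$
Robinson \cite{Ro73} and Stanley \cite{St} showed that $\sum_kR_kw^k/(k!\,2^{\binom k2})=1/\Psi(w)$. The function $\Psi$ has exactly one zero in $|w|\le3$, the simple zero $\rho=1.48807\ldots$. This follows from Rouch\'e's theorem: on $|w|=3$ the cubic Taylor polynomial $-((w-4)^3+16)/48$ has modulus above $0.2$, and the remainder has modulus below $0.06$. In particular $R_k/k!=O(2^{\binom k2}\rho^{-k})$. Note also that $\Psi'(w)=-\Psi(w/2)$.

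Let $A_n=\sum_B1/|\Aut B|$, summed over the classes of Bott systems of dimension $n$, and put $a_n=2^{n-\binom n2}A_n$. Writing $[z^k]$ for the coefficient of $z^k$, let
$$
\Psi_j(w)=\sum_{k\ge0}2^{-\binom k2}w^k\,[z^k]\,\varphi(z/2^j)^{1-2^j}.
$$

\begin{lemma}\label{lem:mass}
The numbers $A_n$ are determined by $\sum_nA_nx^n\varphi(x/2)^{1-2^n}=\varphi(x)$. For every $\theta>1/2$ we have $a_n=c\rho^{-n}(1+O(\theta^n))$, where
$$
c=\frac1{\rho\Psi(\rho/2)}\Bigl(\sum_{n\ge0}\frac{(2\rho)^n}{2^{\binom n2}|GL(n,\ZZ)|}-\sum_{j\ge0}a_j\rho^j\Psi_j(\rho)\Bigr)>0.
$$
\end{lemma}
\begin{proof}
In \eqref{eq:key} keep only the modules on which $t$ acts trivially, and put $\xi_1=x$. For such $M$ this operation is multiplicative on $\cA(M)$. By Lemma~\ref{lem:orbit} and the formula for $e(m)$, it sends $\Phi_{\{0\}}$ to $\varphi(x)$ and every other $\Phi_{\{\alpha\}}$ to $\varphi(x/2)$. This proves the identity.

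Multiply the coefficient of $x^n$ in it by $2^{n-\binom n2}w^n$ and sum over $n$. With $a(w)=\sum_na_nw^n$, the result is
\begin{equation}\label{eq:pole}
\Psi(w)a(w)=\sum_{n\ge0}\frac{(2w)^n}{2^{\binom n2}|GL(n,\ZZ)|}-\sum_{j\ge0}a_jw^j\bigl(\Psi_j(w)-\Psi(w)\bigr).
\end{equation}
The function $\varphi$ has no zero in $|z|\le1/2$, and there $\varphi(z/2^j)^{1-2^j}=e^{-z}+O(2^{-j})$. By Cauchy's estimate, $\Psi_j-\Psi=O(2^{-j})$ uniformly on compact sets. So if $a(w)$ has radius of convergence $r$, then the right side of \eqref{eq:pole} is holomorphic in $|w|<2r$.

Since $A_n\le H_n\le2^{\binom n2}$, we have $r\ge1/2$. By \eqref{eq:pole}, $r\ge\min(2r,\rho)$, and hence $r\ge\rho$. Thus $a(w)$ is meromorphic in $|w|<2\rho$, with at most a simple pole at $\rho$ and no other pole. Its principal part there is $c/(1-w/\rho)$.

It remains to exclude $c=0$, which would give $r\ge2\rho>2$. By Lemma~\ref{lem:lift}, the systems with $\dim U_k=k$ for all $k\le n$ contribute $\prod_{j=1}^{n-1}(2^j-2^{j-1})/2$ to $A_n$. So $a_n\ge2^{2-n}$ for $n\geq1$, and $r\le2$.
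\end{proof}

\begin{theorem}\label{thm:asym}
Let $C=c\,\Psi(-\rho)$ and $C'=\Psi(-\rho)^2/(\rho\Psi(\rho/2))$. For every $\theta>1/2$,
$$
H_n=C\,\frac{2^{\binom n2}}{(2\rho)^n}\bigl(1+O(\theta^n)\bigr)\quad\text{and}\quad
T_n=C'\,\frac{2^{\binom n2}}{(2\rho)^n}\bigl(1+O(\theta^n)\bigr).
$$
\end{theorem}
\begin{proof}
We first treat $H_n$. Given $(B,g)$, call an eigenvalue $\alpha$ \emph{quiet} if $g$ is the identity on $E_\alpha$. Start with $S=\emptyset$ and repeat the following until $V(S)=V$. If $V(S)$ contains quiet eigenvalues outside $S$, add all of them to $S$; this is a \emph{quiet step}. Otherwise add all eigenvalues in $V(S)\setminus S$; this is an \emph{active step}. The spaces $V(S)$ form a marked chain canonically attached to $(B,g)$. By \eqref{eq:burnside}, $H_n$ is the total weight of these chains in dimension $n$.

Fix $\eta$ with $2\rho<\eta<4\rho$. Consider a family of continuations of a marked chain of dimension $j$. We define its \emph{cost} by summing their weights relative to the initial chain, where a continuation which adds $k$ dimensions is multiplied by
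$$\eta^k2^{\binom j2-\binom{j+k}2}=\eta^k2^{-jk-\binom k2}.$$
By Lemma~\ref{lem:lift}, costs multiply when continuations are concatenated. Let $r$ be the rank of $g-1$ on the last term of the initial chain. This rank never decreases along a chain. Implied constants below depend only on $\eta$.

\emph{Quiet runs.} Suppose $r\ge1$, and consider a run of consecutive quiet steps of sizes $k_1,k_2,\dots$, with partial sums $s_i$ (where $s_0=0$) and total $k$. The first step uses nonzero fixed vectors, of which there are fewer than $2^{j-r}$. For $i\ge2$, the $i$-th step uses the $2^{j-r}(2^{s_{i-1}}-2^{s_{i-2}})$ fixed vectors created by the previous step. A step with multiset $m$ is quiet with probability $1/e(m)\le\prod_\alpha1/(2^{m(\alpha)}m(\alpha)!)$. So the runs of total size $k$ have relative weight at most
$$
2^{(j-r-1)k}\sum_{k_1+k_2+\cdots=k}\frac1{k_1!}\prod_{i\ge2}\frac{(2^{s_{i-1}}-2^{s_{i-2}})^{k_i}}{k_i!}=2^{(j-r-1)k}\,\frac{R_k}{k!}.
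$$
The equality comes from sorting the nodes of an acyclic digraph by the length of a longest path ending at them. Since $\eta<4\rho$, all quiet runs together cost $O(1)$.

\emph{Active steps.} Call a step of size $k$ \emph{simple} if its multiset consists of $k$ distinct fixed vectors. Any other invariant multiset contains a submultiset $\{\alpha,g\alpha\}$ of size two, so there are at most $2^{j(k-1)}$ of them. The non-simple steps therefore cost $O(2^{-j})$.

There are at most $2^{(j-r)k}$ simple multisets, so the simple steps cost $O(2^{-r})$. In a simple active step, each new eigenspace $\langle\alpha,x\rangle$ satisfies $g'x=x+\alpha$. If the rank does not increase, every such $\alpha$ lies in $\ker(g-1)\cap\operatorname{im}(g-1)$, which has dimension at most $j/2$. So these steps cost $O(2^{-j/2})$.

\emph{Arbitrary continuations.} A \emph{round} is an active step followed by a maximal, possibly empty, quiet run. By the above there is a constant $K$ such that the rounds which increase the rank cost at most $K2^{-r}$, and the others cost at most $K2^{-j/2}$. Every round increases the dimension. By induction on the maximal number of rounds, the sequences of rounds have total cost at most
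$$
\prod_{r'\ge r}(1+K2^{-r'})\prod_{j'\ge j}(1+K2^{-j'/2})=O(1).
$$
Hence, once $g\ne1$, all continuations together cost $O(1)$.

\emph{The main term.} The initial quiet run ends in a pair $(B_0,1)$ on a space $V_0$ of some dimension $j$, and these pairs have total weight $A_j$. If the chain continues, the next step is active. Call it \emph{regular} if it is simple and its vectors are linearly independent. At most $(1+2^k)2^{j(k-1)}$ multisets of size $k$ are not regular, so the irregular steps cost $O(2^{-j})$.

After a regular step the fixed space is still $V_0$, and all eigenvalues in $V_0$ have been used. A further step must therefore use vectors which are not fixed. It is non-simple, and again costs $O(2^{-j})$. Thus the chains of dimension $n$ which end neither with the initial run nor with a regular first active step have total weight
$$
O\Bigl(\sum_jA_j\,2^{-j}\,2^{\binom n2-\binom j2}\eta^{j-n}\Bigr)=O\bigl(2^{\binom n2}\eta^{-n}\bigr),
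$$
by Lemma~\ref{lem:mass} and $\eta<4\rho$.

Since $B_0$ has at most $j$ eigenvalues, the number of linearly independent $k$-sets of non-eigenvalues is $2^{jk}\bigl(1-O((jk+2^k)2^{-j})\bigr)/k!$. For each of them, the random extension of the identity gives an active step with probability $2^{-k}$. The error in this count contributes $O(n2^{\binom n2}(4\rho)^{-n})$ in total. Therefore
$$
H_n=\sum_{j+k=n}A_j\frac{2^{jk}}{2^kk!}+O\bigl(2^{\binom n2}\eta^{-n}\bigr)
=2^{\binom n2-n}\sum_{k=0}^n\frac{a_{n-k}}{k!\,2^{\binom k2}}+O\bigl(2^{\binom n2}\eta^{-n}\bigr).
$$
Now apply Lemma~\ref{lem:mass} and take $\eta$ close to $4\rho$.

\emph{Weakly equivariant classes.} By the proof of Theorem~\ref{thm:weak}, $T_n$ counts the isomorphism classes of spaces $V$ with $n$ unordered pairs $\{x_j,x_j+\alpha_j\}$ where, after reordering, $x_1,\dots,x_n$ is a basis and $\alpha_j\in\langle x_1,\dots,x_{j-1}\rangle$. Define eigenvalues, $E_\alpha$, $V(S)$ and extensions as before, but require isomorphisms to preserve the set of pairs. Lemma~\ref{lem:lift} then holds with $|GL(k,\ZZ)|$ replaced by $k!$ in $e(m)$. The estimates above used only this lemma, the bound on $1/e(m)$, and the asymptotics of $A_n$. So it remains to find the analogue $A_n'$ of $A_n$.

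Ordering the pairs and choosing a vector from each gives a labeled acyclic digraph, whose sources are the indices with $\alpha_j=0$. If there are $s$ sources, there are $2^{n-s}n!$ choices, and the automorphism group acts freely on them. Summing over the labeled acyclic digraphs $G$, with $s(G)$ the number of sources, we get
$$
2^nn!\,A_n'=\sum_G2^{s(G)}=\sum_k\binom nk2^{k(n-k)}R_{n-k}.
$$
Hence $\sum_n2^{n-\binom n2}A_n'w^n=\Psi(-w)/\Psi(w)$, as was observed for these sums in \cite{Li08}. The estimate of Lemma~\ref{lem:mass} thus holds with $c$ replaced by $\Psi(-\rho)/(\rho\Psi(\rho/2))$, which gives $C'$.
\end{proof}

Numerically $\Psi(-\rho)\approx3.1136$ and $c\approx2.139$, so $C\approx6.66$ and $C'\approx16.88$. The values of $H_n$ from \cite{CMO} compare with the theorem as follows.
$$
\begin{tabular}{|c|c c c c c c|}
\hline
$n$ & 4 & 5 & 6 & 7 & 8 & $\infty$\\ \hline
$H_n$ & 12 & 54 & 472 & 8512 & 328416 & \\
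$H_n(2\rho)^n2^{-\binom n2}$ & 14.71 & 12.31 & 10.01 & 8.39 & 7.53 & 6.66\\
\hline
\end{tabular}
$$

\begin{remark}
There are at least $R_n/n!$ unlabeled acyclic digraphs with $n$ nodes, and $R_n/n!$ has order $2^{\binom n2}\rho^{-n}$. So the upper bound of \cite{Ch} exceeds both $H_n$ and $T_n$ by a factor of order at least $2^n$. The lower bound of \cite{CMO} falls below $H_n$ by a factor of order $(2/\rho)^n$. The ratio $T_n/H_n$, which is the average number of weakly equivariant classes in a homeomorphism class, tends to $C'/C\approx2.53$.
\end{remark}

\end{document}
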